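\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\urad}[1]{{#1}_{\mathrm u}}
\newcommand{\lin}{\mathrm{lin}}

\swapnumbers
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{propositionB}{Proposition B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
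\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{noname}[subsection]{}

\title[Borel subgroups for arbitrary varieties]{Borel subgroups of automorphism groups\\ of arbitrary varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible variety over an algebraically closed field of any characteristic, and let $G$ be a closed subgroup of $\Aut(X)$. We prove that taking the unipotent radical is a bijection from the Borel subgroups of $G$ to the maximal connected unipotent subgroups of $G$, and that the inverse map takes a subgroup to the identity component of its normalizer. Chitayat, Daigle and Regeta obtained the bijection in characteristic zero, for affine $X$, for $G=\Aut(X)$ and for nested unipotent subgroups.
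\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p\ge0$ and an irreducible variety $X$ over $\bk$. In a linear algebraic group, a Borel subgroup and its unipotent radical determine each other, and these radicals are exactly the maximal connected unipotent subgroups. This article proves the same statement for every closed subgroup of $\Aut(X)$. The classical proof relies on the conjugacy of Borel subgroups, which already fails in $\Aut(\Aff^3)$; see \cite[Section 1.5]{CKRS}.

Closedness and connectedness in $\Aut(X)$ are defined by means of algebraic families of automorphisms (Section \ref{sec:prelim}). A {\it Borel subgroup\/} of a group $G\subseteq\Aut(X)$ is a maximal connected solvable subgroup of $G$. We call an automorphism {\it unipotent\/} if it lies in a unipotent algebraic subgroup of $\Aut(X)$; for $p>0$ this says that its order is a power of $p$. A group consisting of such automorphisms is called {\it unipotent}. A {\it nested\/} group is the union of an increasing sequence of algebraic subgroups.

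Our starting point is the following result of Chitayat, Daigle and Regeta \cite[Theorem B]{CDR}.

\begin{theorem*}
If $p=0$ and $X$ is affine, then taking the unipotent radical is a bijection from the Borel subgroups of $\Aut(X)$ to the maximal nested unipotent subgroups of $\Aut(X)$.
\end{theorem*}

Their proof translates the question into one about Lie algebras of locally finite derivations of the coordinate ring, and so depends on both hypotheses. We remove both, and we replace $\Aut(X)$ by any closed subgroup.

\bigskip

\noindent{\bf Borel subgroups.}
We shall see that a connected solvable subgroup $H$ of $\Aut(X)$ has a largest connected unipotent subgroup $\urad H$, its {\it unipotent radical}. We write $\Norm_G(U)^\circ$ for the identity component of the normalizer of $U$ in $G$.

\begin{theoremA}
Let $X$ be an irreducible variety over an algebraically closed field of arbitrary characteristic, and let $G$ be a closed subgroup of $\Aut(X)$. Then
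$$
\Bcal\longmapsto\urad\Bcal \qquad\text{and}\qquad U\longmapsto \Norm_G(U)^\circ
$$
are mutually inverse bijections between the set of Borel subgroups of $G$ and the set of maximal connected unipotent subgroups of $G$.
\end{theoremA}

The unipotent subgroups in Theorem A are not assumed to be nested or solvable. Both properties are consequences:

\begin{propositionB}
Every connected unipotent subgroup of $\Aut(X)$ is solvable, and is the union of an increasing sequence of connected unipotent algebraic subgroups.
\end{propositionB}

In characteristic zero nested unipotent groups are connected, so Theorem A contains the theorem quoted above. It says more even in that setting. In \cite{CDR} the Borel subgroup containing $U$ is built from the tori that normalize $U$, whereas Theorem A shows that it contains every connected group that normalizes $U$. For rigid affine varieties in characteristic zero, where $U$ is trivial, the group $\Aut(X)^\circ$ is the subject of recent work of Perepechko \cite{Per2}.

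\begin{corollaryC}
Let $G$ be a closed subgroup of $\Aut(X)$.
\begin{enumerate}[\rm(a)]
\item The bijections of Theorem A induce bijections on $G$-conjugacy classes.
\item Every Borel subgroup $\Bcal$ of $G$ satisfies $\Norm_G(\Bcal)^\circ=\Bcal$.
\item The group $G^\circ$ is solvable if and only if the connected unipotent subgroups of $G$ generate a solvable group.
\end{enumerate}
\end{corollaryC}

Examples \ref{ex:closed}--\ref{ex:bir} show that Theorem A fails if $G$ is not closed, if $p>0$ and the unipotent subgroups are not required to be connected, or if $\Aut(X)$ is replaced by the group of birational transformations. We do not address the Lie algebra correspondences of \cite[Theorem D]{CDR}.

\bigskip

\noindent{\bf The method.}
Theorem A follows formally from two assertions about a closed subgroup $G$:
\begin{enumerate}
\item[(I)] every connected solvable subgroup of $G$ normalizes some maximal connected unipotent subgroup of $G$;
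\item[(II)] if $U$ is a maximal connected unipotent subgroup of $G$, then $\Norm_G(U)^\circ$ is solvable.
\end{enumerate}
In both cases one wants to produce additive subgroups of a quotient $N/U$, where $N=\Norm_G(U)$, as limits of families. The difficulty is that $U$ is infinite-dimensional, so a limit that exists modulo $U$ has no obvious reason to come from $N$. The central step is Proposition \ref{prop:quotient}. For quasi-affine $X$ it constructs an algebra on which $N$ acts with solvable kernel, on which $U$ acts trivially, and for which all limits do come from $N$. Sections \ref{sec:unip} and \ref{sec:limits} supply the other tools, and Section \ref{sec:qa} settles the quasi-affine case. Sections \ref{sec:torsor} and \ref{sec:borel} reduce the general case to it through a torus bundle of the kind used to define Cox rings.

Like \cite{CDR}, we rely on the structure theorem of Cantat, Kraft, Regeta and van Santen \cite{CKRS} for solvable groups acting on quasi-affine varieties. The idea of proving maximality by passing to highest homogeneous components is taken from \cite[Section 6]{CDR}; for $\Ga$-actions in any characteristic this degeneration goes back to \cite{DHM}. The limits along a branch at infinity in Lemma \ref{lem:branch} and Proposition \ref{prop:step} are versions of the Peterzil--Steinhorn subgroup \cite{PS,KSY}. Lemma \ref{lem:triangular} is an analogue of Perepechko's triangular form in characteristic zero \cite{Per1}, and the first step of Proposition \ref{prop:commutative} parallels the result of Arzhantsev and Gaifullin on tori acting on rigid varieties \cite{AG}.

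\section{Preliminaries}\label{sec:prelim}

\begin{noname}\label{conv}
Varieties are irreducible, reduced and separated. Algebraic groups are smooth, and unipotent algebraic groups are affine by definition. Automorphisms act on functions by $g\cdot a=a\circ g^{-1}$. We fix once and for all a prime $\ell\ne p$. By Chevalley's structure theorem, a connected algebraic group with no element of order $\ell$ is unipotent.

A {\it vector group\/} is an algebraic group isomorphic to some $\Ga^r$. Over any field, a quotient of a vector group is a vector group. Over an algebraically closed field, a connected commutative unipotent group killed by $p$ is a vector group, and a connected algebraic subgroup of a vector group has a complement which is a vector group. For $p>0$ see \cite[B.1.10 and B.1.11]{CGP}.
\end{noname}

\begin{noname}\label{top}
A {\it family\/} is a map $f:S\to\Aut(X)$, where $S$ is a variety, such that $(x,z)\mapsto f(x)z$ is a morphism $S\times X\to X$. Products and inverses of families are families. A subset of $\Aut(X)$ is {\it closed\/} if its preimage under every family is closed. For a subgroup $H$, let $H^\circ$ be the union of the images of those families in $H$ that pass through the identity. It is a normal subgroup, and $H$ is {\it connected\/} if $H=H^\circ$. By a {\it curve in $H$\/} we mean a family $f:S\to H$, where $S$ is a smooth affine curve with a point $x_0$ such that $f(x_0)=1$. Since any two points of a variety lie on an irreducible curve, every element of $H^\circ$ lies on a curve in $H$.

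If $H$ is closed, the preimage under a family of any union of cosets of $H^\circ$ in $H$ is a union of irreducible components of the preimage of $H$. Hence $H^\circ$ is open and closed in $H$. In particular, the closure of a connected subgroup is connected. As usual, the closure of a solvable subgroup is solvable and the normalizer of a closed subgroup is closed. For affine $X$ our topology is the ind-topology \cite[Theorem 5.1.1]{FK}, so our Borel subgroups of $\Aut(X)$ are those of \cite{CDR}.
\end{noname}

\begin{noname}\label{ram}
An {\it algebraic subgroup\/} of $\Aut(X)$ is the image of an algebraic group acting on $X$. It has a canonical structure of algebraic group, for which the action has trivial scheme-theoretic kernel. Ramanujam's theorem \cite{Ram} states that a connected subgroup $H$ is algebraic if the dimensions of the injective families in $H$ are bounded. This applies in particular when $H$ is contained in the image of a single family.

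The orbits of a connected subgroup $H$ are locally closed subvarieties. By Popov's theorem \cite[Theorem 3 and Corollary 2]{Pop}, some dense open $H$-stable subset of $X$ has a geometric quotient, and $\bk(X)^H=\bk$ if and only if $H$ has a dense orbit. Families that normalize $H$ descend to geometric quotients \cite[Section 2.7]{CKRS}.
\end{noname}

\begin{lemma}\label{lem:closed}
A connected algebraic subgroup $M$ of $\Aut(X)$ is closed.
\end{lemma}

\begin{proof}
Let $g$ be in the closure of $M$. Choose a finite tuple $a$ of points of $X$ that is fixed by no element of $M\setminus\{1\}$. Given $z\in X$, put $b=(a,g^{-1}a,z)$. Then $gb$ lies in the closure of $Mb$, and the orbits of $b$ and $gb$ both have dimension $\dim M$. So $gb=mb$ for some $m\in M$. The equation $ma=ga$ shows that $m$ does not depend on $z$. Hence $g=m$.
\end{proof}

\begin{theorem}[{\cite[Theorems A, C, D and Corollary B]{CKRS}}]\label{thm:ckrs}
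Let $H$ be a connected solvable subgroup of $\Aut(X)$.
\begin{enumerate}[\rm(a)]
\item The derived length of $H$ is at most $\dim X+1$.
\item Suppose that $X$ is quasi-affine. Then every family in $H$ through the identity generates a connected affine algebraic subgroup. The unipotent elements of $H$ form a subgroup $\urad H$, which is the union of an increasing sequence of connected unipotent algebraic subgroups, and $H=T\ltimes\urad H$ for some torus $T$.
\end{enumerate}
\end{theorem}

\section{Unipotent subgroups}\label{sec:unip}

\begin{proposition}\label{prop:solvable}
Every connected unipotent subgroup of $\Aut(X)$ is solvable.
\end{proposition}

\begin{proof}
A unipotent automorphism $g$ has the following property:
\begin{equation}\tag{$*$}
\text{if $W\subseteq X$ is locally closed and $g^\ell W=W$, then $gW=W$.}
\end{equation}
Indeed, if $p>0$ then $g$ is a power of $g^\ell$. If $p=0$ and $g\neq1$, then $g^\ell$ generates a dense subgroup of a copy of $\Ga$ that contains $g$. We prove by induction on $n=\dim X$ that a connected group $H$ whose elements satisfy $(*)$ is solvable. Note that $(*)$ passes to stable subvarieties and to images under surjective equivariant morphisms. We may assume $n>0$.

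If all orbits have dimension less than $n$, then $H$ acts on each orbit through a solvable group. Its derived length is at most $n$ by Theorem \ref{thm:ckrs}(a), so $H$ is solvable. Otherwise we replace $X$ by the open orbit and assume that $H$ is transitive.

The group $H$ has no dense orbit in $X^\ell$. Such an orbit would be stable under cyclic permutation of the factors, so some element of $H$ would permute $\ell$ distinct points cyclically, against $(*)$. Choose $j$ such that $H$ has a dense orbit in $X^j$ but none in $X^{j+1}$. The stabilizer of a point of the dense orbit in $X^j$ then has no dense orbit in $X$.

For a finite set $\Sigma\subseteq X$, let $H_\Sigma$ be the identity component of its pointwise stabilizer in $H$. The directed union $F=\bigcup_\Sigma\bk(X)^{H_\Sigma}$ is an $H$-stable subfield of $\bk(X)$, and $F\ne\bk$ by the preceding paragraph. Being finitely generated, $F$ equals $\bk(X)^{H_\Sigma}$ for some $\Sigma$.

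If $H_\Sigma=1$, then for every injective family $S\to H$ the evaluation map $S\to X^\Sigma$ has finite fibres. So $H$ is algebraic by \ref{ram}. It has no element of order $\ell$ by $(*)$, and is therefore unipotent and solvable.

Suppose $H_\Sigma\neq1$, and let $\Gamma$ be the kernel of the action of $H$ on $F$. Then $H_\Sigma\subseteq\Gamma^\circ$ and $\bk(X)^{\Gamma^\circ}=F$. The orbits of the normal subgroup $\Gamma^\circ$ all have the same dimension, which is strictly between $0$ and $n$. So $\Gamma^\circ$ is solvable by the first case. Since $H$ is connected we have $[H,\Gamma]\subseteq\Gamma^\circ$, so $\Gamma$ is solvable. Let $X_0$ be a dense open set with a geometric quotient by $\Gamma^\circ$. A general member of a suitable family in $H$ moves any two given points of $X$ into $X_0$. Hence the quotients of the translates of $X_0$ glue to a separated geometric quotient $Y$ of $X$, with function field $F$. Now $H/\Gamma$ is a connected subgroup of $\Aut(Y)$ whose elements satisfy $(*)$, and $\dim Y<n$. So $H/\Gamma$ is solvable, and so is $H$.
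\end{proof}

In the rest of this section, $X$ is quasi-affine and $U$ is a connected unipotent subgroup of $\Aut(X)$. By Proposition \ref{prop:solvable} and Theorem \ref{thm:ckrs}, $U$ is the union of connected unipotent algebraic subgroups $U_0\subseteq U_1\subseteq\cdots$. Let $\Omega$ be an algebraic closure of $\bk(X)$ and $\eta\in X(\Omega)$ the generic point. Orbits of unipotent groups in quasi-affine varieties are closed, so the irreducible varieties $U_i(\Omega)\eta$ are equal to one variety $O$ for all large $i$. The group $U$ acts faithfully on $O$, because an automorphism of $X$ that fixes $\eta$ is trivial.

\begin{lemma}\label{lem:triangular}
There is an isomorphism $O\cong\Spec\Omega[x_1,\dots,x_m]$ such that $u(x_j)-x_j\in\Omega[x_1,\dots,x_{j-1}]$ for all $u\in U$ and all $j$.
\end{lemma}

\begin{proof}
We prove this for the union of any increasing sequence of transitive connected unipotent algebraic subgroups $V_i$ of $\Aut(O)$, by induction on $m=\dim O$. Let $m>0$, and let $D_i$ be the group generated by the connected centres of the $V_j$ with $j\ge i$. It is nontrivial and centralizes $V_i$, so it acts freely on the points of $O$. Products of finitely many of these centres therefore have dimension at most $m$, and $D_i$ is a connected algebraic subgroup of some $V_j$. The decreasing sequence $(D_i)$ stabilizes. We obtain a subgroup $A\cong\Ga$ that is central in $V_j$ for all large $j$.

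Since $V_j$ is transitive and has trivial scheme-theoretic kernel, $A$ meets the stabilizer scheme of a point trivially. So $O\to O/A$ is a $\Ga$-torsor over a homogeneous space of the $V_j$. By induction $O/A$ has coordinates $x_1,\dots,x_{m-1}$ as required. The torsor is then trivial. Let $x_m$ be a fibre coordinate on which $A$ acts by translations. If $u$ commutes with $A$, then $u(x_m)-x_m$ is $A$-invariant.
\end{proof}

\begin{noname}\label{frattini}
For a group $V$, let $\Phi(V)$ be the subgroup generated by all commutators and all $p$-th powers (for $p=0$, the derived group). Each $\Phi^j(U)$ is characteristic in $U$, and is the union of the connected algebraic groups $\Phi^j(U_i)$. In the coordinates of Lemma \ref{lem:triangular}, $\Phi^j(U)$ fixes $x_1,\dots,x_j$. Hence $\Phi^m(U)=1$.
\end{noname}

\begin{proposition}\label{prop:normalizer}
If $V$ is a proper subgroup of $U$, then some connected algebraic subgroup $W$ of $U$ normalizes $V$ and is not contained in $V$.
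\end{proposition}

\begin{proof}
Order monomials lexicographically with $x_1<\dots<x_m$. Elements of $U$ preserve leading terms of polynomials. For $u\in U\setminus\{1\}$, let $j$ be the first index such that $a:=u(x_j)-x_j\ne0$. Define the {\it height\/} of $u$ to be the pair formed by $m-j$ and the leading monomial of $a$. Order heights lexicographically, and give the identity a height below all others. Heights are well ordered, and for $u\neq1$ the elements of height smaller than that of $u$ form a subgroup. For $w\in U$, the commutator $wuw^{-1}u^{-1}$ fixes $x_1,\dots,x_{j-1}$ and sends $x_j$ to $x_j+w(a)-a$. So its height is smaller than that of $u$.

Only finitely many heights occur in each $U_i$, because the degrees of the polynomials $u(x_j)$ are bounded there. Among the closed connected subgroups of the $U_i$ that are not contained in $V$, choose one, $W$, whose largest height is as small as possible. For large $i$, the group $[U_i,W]$ is closed and connected in $U_i$ and has smaller largest height, so it lies in $V$. Thus $[V,W]\subseteq V$.
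\end{proof}

\section{Limits of automorphisms}\label{sec:limits}

In this section and the next, $N$ is a subgroup of $\Aut(X)$. For a $\bk$-vector space $C$ and a $\bk$-algebra $R$ we write $C_R=C\otimes_\bk R$. All fields contain $\bk$.

\begin{definition}
An {\it $N$-algebra\/} is a $\bk$-domain $C$ with finitely generated fraction field, on which $N$ acts by $\bk$-algebra automorphisms in such a way that every family $f:S\to N$ with $S$ affine acts through an $\Ocal(S)$-automorphism of $C_{\Ocal(S)}$. A point of $S$ with values in a field $L$ then gives an $L$-automorphism of $C_L$.

An $L$-automorphism of $C_L$ is {\it induced\/} if, after extension of scalars to some field $L'\supseteq L$, it is given by an $L'$-point of such a family. An algebraic action $\psi$ of $\Ga$ or $\Gm$ on $C$ is {\it induced\/} if its generic element $\psi(t)$ is an induced automorphism of $C_{\bk(t)}$.
\end{definition}

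\begin{noname}\label{induced}
We shall use the following facts.
\begin{enumerate}[\rm(a)]
\item Induced automorphisms of $C_L$ form a group. Given a $\bk$-embedding $L\to L'$, an automorphism of $C_L$ is induced if and only if its base change to $L'$ is.
\item If $E\subseteq C$ is an $N$-stable subspace, then induced automorphisms preserve $E_L$.
\item In the definition, $L'$ can be taken finite over $L$. Indeed, the condition on the point of $S$ is a system of polynomial equations over $L$.
\item If $\psi$ is an induced $\Ga$-action, there are a family $f:S\to N$ and a nonconstant morphism $\theta:S\to\Ga$ such that $f(x)$ acts on $C$ as $\psi(\theta(x))$. To see this, take a family over $S_1$ with an $L'$-point giving $\psi(t)$, and let $S$ be the closure of the image of $\Spec L'\to S_1\times\Ga$.
\end{enumerate}
\end{noname}

\begin{noname}\label{integral}
Let $\kappa$ be a field and $L=\kappa((s))$. For $c\in C_L$, let $\ord(c)$ be the least order in $s$ of its coordinates in a $\bk$-basis of $C$. Since $C_\kappa$ is a domain, $\ord$ extends to a discrete valuation of $\Frac(C_L)$ with residue field $\Frac(C_\kappa)$. This valuation depends only on the field $\Frac C$. An $L$-automorphism $g$ of $C_L$, or of $\Frac(C_L)$, is {\it integral\/} if it preserves $\ord$. It then has a {\it reduction\/} $\bar g$, an automorphism of $C_\kappa$, respectively of $\Frac(C_\kappa)$. Integrality and reduction are compatible with extension of $\kappa$ and with substituting for $s$ a nonzero series of positive order. We also use these notions over $\kappa((s^{1/d}))$.
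\end{noname}

\begin{definition}
An $N$-algebra $C$ is {\it complete\/} if, for every field $\kappa$, the reduction of every integral induced automorphism of $C_{\kappa((s))}$ is induced.
\end{definition}

\begin{lemma}\label{lem:OX}
If $X$ is quasi-affine and $N$ is closed, then $C=\Ocal(X)$ is a complete $N$-algebra.
\end{lemma}

\begin{proof}
Let $g$ be integral and induced, and let $R=\kappa[[s]]$. The ideal $I$ of the complement of $X$ in $\Spec C$ is $N$-stable. So $g$ preserves $C_R$ and $I_R$, and comes from an $R$-automorphism of $X_R$. That automorphism is defined over a finitely generated subalgebra $R_0\subseteq R$, and gives a family $f_0:\Spec R_0\to\Aut(X)$. Let $f:S\to N$ be a family with an $L'$-point giving $g$. The families $f_0$ and $f$ agree on the closure of the image of $\Spec L'\to\Spec R_0\times S$, and this closure dominates $\Spec R_0$. As $N$ is closed, $f_0$ takes all its values in $N$. The reduction $\bar g$ is given by the point $R_0\to\kappa$ of this family.
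\end{proof}

In the rest of this section, $C$ is a complete $N$-algebra and $c_1,\dots,c_q\in C$ generate the field $\Frac C$.

\begin{lemma}\label{lem:criterion}
Let $\Lambda=\bk[t]_{(t)}$, $L=\bk(t)((s))$, and let $g$ be an $L$-automorphism of $C_L$. Suppose that each $g(c_l)$ lies in $C_{\Lambda[[s]]}$ and is congruent to $c_l$ modulo $(s,t)$. Then $g$ is integral.
\end{lemma}

\begin{proof}
Let $C'=\bk[c_1,\dots,c_q]$. Modulo $s$, $g$ gives a homomorphism $C'_\Lambda\to C_\Lambda$. It is injective, because modulo $t$ it is the inclusion. So $g$ preserves $\ord$ on $C'_L$, and hence on $\Frac(C'_L)=\Frac(C_L)$.
\end{proof}

Given a torus $T\subseteq N$, we call a $\Ga$-action $\psi$ on $C$ {\it $T$-homogeneous\/} if for each $\gamma\in T$ there is $\alpha\in\bk^*$ with $\gamma\psi(t)\gamma^{-1}=\psi(\alpha t)$.

\begin{proposition}\label{prop:homogeneous}
Let $T\subseteq N$ be a torus. If $C$ has a nontrivial induced $\Ga$-action, then it has a nontrivial induced $T$-homogeneous one.
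\end{proposition}

\begin{proof}
Let $\phi$ be such an action, let $\lambda:\Gm\to T$ be a cocharacter, and put $h(s,t)=\lambda(s)\phi(t)\lambda(s)^{-1}$. This automorphism has coefficients in $\bk[s^{\pm1},t]$, and $h(s,0)=1$. Let $\rho$ be the maximum of $-j/i$ over the monomials $s^jt^i$ with $i>0$ that occur in the $h(c_l)$, and let $d$ be its denominator. The induced automorphism $h(s,s^\rho t)$ over $\bk(t)((s^{1/d}))$ is integral by Lemma \ref{lem:criterion}. Its reduction $\psi(t)$ is induced and is obtained from $h$ by keeping the monomials with $j+\rho i=0$. It is polynomial in $t$ on each element of $C$, satisfies $\psi(t+t')=\psi(t)\psi(t')$, and is nontrivial by the choice of $\rho$.

From $h(as,t)=\lambda(a)h(s,t)\lambda(a)^{-1}$ we get $\lambda(b^d)\psi(t)\lambda(b^d)^{-1}=\psi(b^{-d\rho}t)$ for $b\in\bk^*$. Moreover, a relation $\gamma\phi(t)\gamma^{-1}=\phi(\alpha t)$ with $\gamma\in T$ is inherited by $h$ and by $\psi$. It remains to apply the construction successively to a basis of the cocharacters of $T$.
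\end{proof}

\begin{lemma}\label{lem:branch}
Suppose that $C$ has no nontrivial induced $\Ga$-action, and let $g(s)$ be an induced automorphism of $C_{\bk((s))}$. Then $g(us)g(s)^{-1}$ is integral over $\bk(u)((s))$, and its reduction $\mu(u)$ is an induced $\Gm$-action.
\end{lemma}

\begin{proof}
Put $u=1+t$ and $h(s,t)=g(us)g(s)^{-1}$. The coefficients of $h$ lie in $\bk[u^{\pm1}]((s))\subseteq\bk[[s,t]][s^{-1}]$. We have $h(s,0)=1$ and
\begin{equation}\label{eq:cocycle}
h(s,t+t'+tt')=h(s(1+t),t')\,h(s,t).
\end{equation}
In each series $h(c)$, the exponents $j$ of the monomials $s^jt^i$ are bounded below.

Suppose that a monomial with $j<0$ occurs in some $h(c_l)$. Then $-j/i$ attains a maximum $\rho>0$ on these monomials; let $d$ be its denominator. The automorphism $h(s,s^\rho t)$ has coefficients in $\bk[t]((s^{1/d}))$. It is induced by \ref{induced}(a) and integral by Lemma \ref{lem:criterion}. So $j+\rho i\ge0$ for all monomials of all $h(c)$, and the reduction $\psi(t)$ is nontrivial, is induced, and maps $C$ into $C[t]$. Replace $t,t'$ by $s^\rho t,s^\rho t'$ in \eqref{eq:cocycle} and reduce. Since $\rho>0$, the result is $\psi(t+t')=\psi(t')\psi(t)$. This contradicts the hypothesis.

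So no negative power of $s$ occurs in the $h(c_l)$, and $h$ is integral by Lemma \ref{lem:criterion}. Its reduction $\mu(u)$ is induced and maps $C$ into $C[u^{\pm1}]$. By \eqref{eq:cocycle} it satisfies $\mu(uu')=\mu(u')\mu(u)$.
\end{proof}

\begin{proposition}\label{prop:commutative}
If $C$ has no nontrivial induced $\Ga$-action, then $N^\circ$ acts on $C$ through a commutative group.
\end{proposition}

\begin{proof}
Let $f:S\to N$ be a curve in $N$. We first show that $f$ preserves the weight spaces of every induced $\Gm$-action $\lambda$. Expanding $f$ in a local parameter $s$ at $x_0$ gives an automorphism $a(s)$ of $C_{\bk[[s]]}$ with $a(0)=1$. Apply Lemma \ref{lem:branch} to $\lambda(s^m)a(s)$. It shows that
$$
\lambda(s^m)\,a(us)a(s)^{-1}\,\lambda(s^{-m})
$$
is integral for every $m\in\mathbb Z$. This conjugation multiplies the component of $a(us)a(s)^{-1}$ that shifts weights by $w$ by $s^{mw}$. So that component vanishes for $w\ne0$. The coefficients of $a(us)a(s)^{-1}$ lie in $\bk[u][[s]]$, and setting $u=0$ shows that $a(s)^{-1}$ preserves weight spaces. Hence so does $f$.

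Let $\bar S$ be the smooth completion of $S$. At each $x\in\bar S\setminus S$, expansion of $f$ in a local parameter gives an induced automorphism $g_x(s)$, and Lemma \ref{lem:branch} gives an induced $\Gm$-action $\mu_x$. By the first paragraph $g_x$, and therefore $\mu_x$, preserves the weight spaces of every $\mu_y$. So the $\mu_x$ commute, and $C$ is the direct sum of their joint weight spaces $C_\chi$, where $\chi=(\chi_x)_x$. Again by the first paragraph, each $C_\chi$ is stable under all of $N^\circ$.

Let $0\ne c\in C_\chi$, and let $s^jc'$ be the leading term of $g_x(s)c$. Comparing leading terms in $g_x(us)c=\big(g_x(us)g_x(s)^{-1}\big)g_x(s)c$ gives $u^jc'=\mu_x(u)c'$. Since $c'\in C_\chi$, we get $j=\chi_x$. It follows that $g_x$ adds $\chi_x$ to the order of every element of $(C_\chi)_{\bk((s))}$, and that $g_x^{-1}$ subtracts $\chi_x$.

Put $E=\sum_x\chi_x\,x$. Every nonzero coordinate $\varphi\in\Ocal(S)$ of $f\cdot c\in C_{\Ocal(S)}$ satisfies $\operatorname{div}\varphi\ge E$, so $\deg E\le0$. The inverse family gives $\deg E\ge0$. Hence all these coordinates have divisor $E$, and are proportional. As $f(x_0)c=c$, this shows that $c$ is an eigenvector of every member of $f$. So the members of $f$ act by scalars on each $C_\chi$, and commute on $C$ with every element of $N^\circ$.
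\end{proof}

\section{Quotients by unipotent subgroups}\label{sec:quot}

Until Proposition \ref{prop:quotient}, $B$ is an $N$-algebra and $Z$ is a normal subgroup of $N$. We assume that $Z$ is the union of connected unipotent algebraic subgroups $Z_0\subseteq Z_1\subseteq\cdots$, and that $\Phi(Z)$ acts trivially on $B$. Put $A=B^Z$ and $K=\Frac A$, and let $KB\subseteq\Frac B$ be the localization of $B$ at $A\setminus\{0\}$.

\begin{lemma}\label{lem:translations}
There are $x_1,\dots,x_r\in B$ such that $KB$ is the polynomial ring $K[x]=K[x_1,\dots,x_r]$, and $Z$ acts on it through a Zariski dense subgroup of the group $K^r$ of translations.
\end{lemma}

\begin{proof}
The fields $(\Frac B)^{Z_i}$ decrease and are algebraically closed in $\Frac B$, so we may assume that they are all equal. Every nonzero rational $Z_0$-module has a nonzero invariant. Applied to ideals of denominators, this gives $(\Frac B)^{Z_0}=K$. A field is separable over the fixed field of any group of automorphisms, so the extension $\Frac B/K$ is regular.

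Let $B'\subseteq KB$ be a finitely generated $Z_0$-stable $K$-subalgebra with fraction field $\Frac B$. A nonzero $Z_0$-stable ideal of $B'$ contains an element of $K^*$, and so is the unit ideal. For each finite-dimensional $Z_0$-submodule $E\subseteq KB$, this applies to $\{b\in B':bE\subseteq B'\}$. Thus $B'=KB$.

The $Z_0$-invariants of the field $(\Frac B)\otimes_K\bar K$ are $\bar K$. So $(Z_0)_{\bar K}$ has a dense orbit in $\Spec(B'\otimes_K\bar K)$. The complement of this orbit is stable under $Z_0$ and under the Galois group. It therefore defines a nonzero $Z_0$-stable ideal of $B'$, and is empty. Since $Z_0$ acts through the vector group $Z_0/\Phi(Z_0)$, it follows that $\Spec KB$ is a torsor under a quotient of a vector group over $K$. That quotient is $\Ga^r$ by \ref{conv}, so the torsor is trivial. This gives coordinates in which $Z_0$ acts by a dense set of translations. Every element of $Z$ commutes with these, and so is itself a translation. Finally, multiply the coordinates by elements of $A$ to bring them into $B$.
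\end{proof}

\begin{noname}\label{affine}
For a field $L$ put $K_L=\Frac(A_L)$, so that $B_L\subseteq K_L[x]$. Call an $L$-automorphism $g$ of $K_L[x]$ {\it affine\/} if $g(K_L)=K_L$ and each $g^{\pm1}(x_i)$ is the sum of an additive polynomial in $x$ and an element of $K_L$. (For $p=0$, additive means linear.) The {\it linear part\/} $g^\lin$ agrees with $g$ on $K_L$ and sends $x_i$ to the additive part of $g(x_i)$. The map $g\mapsto g^\lin$ is a group homomorphism. Its kernel is the commutative group of translations $\tau_e:x\mapsto x+e$, with $e\in K_L^r$. The reduction of an integral affine automorphism is affine, and reduction commutes with taking linear parts.

{\it Every induced automorphism of $B_L$ extends to an affine automorphism.} Indeed, $A$ and
$$
P=\{b\in B: zb-b\in A\text{ for all }z\in Z\}
$$
are $N$-stable subspaces. The space $P$ contains the $x_i$. By the density in Lemma \ref{lem:translations}, each element of $P$ is an additive polynomial plus a constant. Now apply \ref{induced}(b).
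\end{noname}

\begin{noname}\label{linearization}
Let $N$ act diagonally on $KB\otimes_KKB=K[x,x']$, and let $D$ be the image of $B\otimes_\bk B$ in this ring. Put $C=D^Z$ and $v=x-x'$. Then $C$ is $N$-stable and $A[v]\subseteq C\subseteq K[v]$, so $C$ is an $N$-algebra on which $Z$ acts trivially. We identify $\Frac C=K(v)$ with $\Frac B=K(x)$ by $v\mapsto x$. If an $L$-point of a family in $N$ acts on $B_L$ as $g$, then it acts on $C_L$ as $g^\lin$. In particular, the elements of $N$ that act trivially on $C$ are those that act on $B$ by translations.
\end{noname}

\begin{proposition}\label{prop:step}
If $B$ is complete, then so is $C$.
\end{proposition}

\begin{proof}
Consider an integral induced automorphism of $C_L$, where $L=\kappa((s))$. By \ref{induced}(a) we may assume that $\kappa$ is algebraically closed, and we may pass to a finite extension of $L$, which is again a Laurent series field over $\kappa$. By \ref{induced}(c), our automorphism is then $g^\lin$ for some induced automorphism $g$ of $B_L$. It suffices to show that $g$ can be chosen integral. For then $\bar g$ is induced, and its linear part is the reduction of $g^\lin$.

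Write $g=g^\lin\tau_{e'}$ with $e'\in K_L^r$. The valued field $K_L$ has uniformizer $s$, and its subfield $K_\kappa$ maps isomorphically onto its residue field. So $e'=e_++e$, where the entries of $e_+$ have nonnegative order and $e\in s^{-1}K_\kappa[s^{-1}]^r$. Thus
$$
g=g_+\tau_e, \qquad\text{where $g_+=g^\lin\tau_{e_+}$ is affine and integral.}
$$
Note that $g_+$ and $\tau_e$ are not yet known to preserve $B_L$.

Let $M\subseteq K_\kappa^r$ be a finite-dimensional $\kappa$-subspace containing the coefficients of $e$, viewed as a vector group over $\kappa$. Call a point $m\in M(L')$, for a field $L'\supseteq\kappa$, induced if $\tau_m$ restricts to an induced automorphism of $B_{L'}$. There is a largest connected algebraic subgroup $M_0\subseteq M$ all of whose points, over all fields, are induced. We observe:
\begin{equation}\label{eq:M0}
\text{an irreducible curve in $M$ through $0$ whose generic point is induced lies in $M_0$.}
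\end{equation}
Indeed, the generic point of the connected group generated by the curve is a signed sum of independent generic points of the curve, and every point of that group is a difference of two generic points over a larger field.

By \ref{conv}, $M=M_0\times M_1$ for a vector group $M_1$. The two components $e_0,e_1$ of $e$ are polynomial in $s^{-1}$ and vanish at $s^{-1}=0$. Replacing $g$ by the induced automorphism $g\tau_{e_0}^{-1}$, we may assume that $e=e_1$. We claim that now $e=0$.

Suppose not. In coordinates on $M_1$, the series $e(s(1+t))-e(s)$ is nonzero. Its monomials $s^jt^i$ satisfy $j<0<i$, with $j$ bounded below. Let $\rho>0$ be the maximum of $-j/i$, let $d$ be its denominator, and put $s'=s(1+s^\rho t)$. Then $e(s')-e(s)\in M_1(\kappa[t][[s^{1/d}]])$, and its reduction $\psi\in M_1(\kappa[t])$ satisfies $\psi\ne0$ and $\psi(0)=0$.

Let $g'$ and $g'_+$ be obtained from $g$ and $g_+$ by substituting $s'$ for $s$. Then $g'_+$ is integral, with the same reduction $\bar g_+$ as $g_+$. So the induced automorphism
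$$
g'g^{-1}=g'_+\,\tau_{e(s')-e(s)}\,g_+^{-1}
$$
is integral. As $B$ is complete, its reduction $\gamma=\bar g_+\tau_\psi\bar g_+^{-1}$ is an induced automorphism of $B_{\kappa(t)}$. Both $\gamma$ and $g_+^{-1}\gamma g_+$ are translations, and translations commute. Hence, over $\kappa(t)((s))$,
$$
g^{-1}\gamma g=g_+^{-1}\gamma g_+ .
$$
The left side is induced, and the right side is integral with reduction $\tau_\psi$. A second use of completeness shows that $\psi$ is induced. By \eqref{eq:M0}, the curve parametrized by $\psi$ lies in $M_0\cap M_1=0$, a contradiction. So $e=0$, and $g=g_+$ is integral.
\end{proof}

\begin{proposition}\label{prop:quotient}
Let $X$ be quasi-affine, let $N$ be a closed subgroup of $\Aut(X)$, and let $U$ be a connected unipotent normal subgroup of $N$. There is a complete $N$-algebra $C$ such that the kernel $\Gamma$ of the action of $N$ on $C$ contains $U$, is solvable, and has no element of order $\ell$.
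\end{proposition}

\begin{proof}
By \ref{frattini}, $\Phi^m(U)=1$ for some $m$. Start with $C_0=\Ocal(X)$, which is faithful and is complete by Lemma \ref{lem:OX}. For $j=1,\dots,m$, apply the construction \ref{linearization} to $B=C_{j-1}$ and $Z=\Phi^{m-j}(U)$, and call the result $C_j$. This is possible because, inductively, $\Phi(Z)=\Phi^{m-j+1}(U)$ acts trivially on $C_{j-1}$. Each $C_j$ is complete by Proposition \ref{prop:step}, and $U$ acts trivially on $C=C_m$. If $\Gamma_j$ is the kernel of the action on $C_j$, then $\Gamma_0=1$ and $\Gamma_j/\Gamma_{j-1}$ is a group of translations. Such a group is commutative and has no element of order $\ell$.
\end{proof}

\section{The quasi-affine case}\label{sec:qa}

\begin{theorem}\label{thm:qa}
If $X$ is quasi-affine, every closed subgroup $G$ of $\Aut(X)$ satisfies assertions {\rm(I)} and {\rm(II)} of the Introduction.
\end{theorem}

\begin{proof}
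Let $T\subseteq G$ be a torus, possibly trivial. Let $U$ be maximal among the connected unipotent subgroups of $G$ that are normalized by $T$, and put $N=\Norm_G(U)$. By Proposition \ref{prop:solvable}, the closure $\overline U$ is connected and solvable. Its unipotent radical is normalized by $T$ and contains $U$, so it equals $U$. Therefore $N=\Norm_G(\overline U)$ is closed. Let $C$ and $\Gamma$ be given by Proposition \ref{prop:quotient}. We note:
\begin{equation}\label{eq:max}
\begin{minipage}{.82\textwidth}
if a solvable subgroup $E\subseteq N$ contains $U$, is normalized by $T$, and has no element of order $\ell$, then $E^\circ=U$.
\end{minipage}
\end{equation}
Indeed, $E^\circ$ contains no nontrivial torus, so it is unipotent by Theorem \ref{thm:ckrs}(b). In particular $\Gamma^\circ=U$.

{\it The algebra $C$ has no nontrivial induced $\Ga$-action.} Otherwise it has a $T$-homogeneous one, $\psi$, by Proposition \ref{prop:homogeneous}. Let $E$ be the group of elements of $N$ that act on $C$ as some $\psi(t)$ with $t\in\bk$. The group $E/\Gamma$ is commutative without $\ell$-torsion, so $E$ satisfies the hypotheses of \eqref{eq:max}. Thus $E^\circ=U$ acts trivially on $C$. But with $f$ and $\theta$ as in \ref{induced}(d), the elements $f(x)^{-1}f(y)$ lie in $E^\circ$ and act as $\psi(\theta(y)-\theta(x))$, which is nontrivial for general $x,y$. This is a contradiction.

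By Proposition \ref{prop:commutative}, the derived group of $N^\circ$ lies in $\Gamma$. So $N^\circ$ is solvable. Taking $T=1$ proves (II).

{\it The group $U$ is a maximal connected unipotent subgroup of $G$.} Otherwise Proposition \ref{prop:normalizer}, applied to a larger connected unipotent subgroup, gives a connected unipotent algebraic subgroup $W\subseteq N$ not contained in $U$. Choose one of minimal dimension. It has a closed connected normal subgroup $W'$ with $W/W'\cong\Ga$, and $W'\subseteq U$ by minimality. So $W/W'$ defines an induced $\Ga$-action on $C$. This action is nontrivial because $W\not\subseteq\Gamma^\circ$, and we have again a contradiction.

Finally, let $H=T\ltimes\urad H$ be a connected solvable subgroup of $G$. By Zorn's Lemma we can choose $U$ as above with $\urad H\subseteq U$. Then $H$ normalizes $U$, which proves (I).
\end{proof}

\section{Reduction to a quasi-affine variety}\label{sec:torsor}

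In this section $X$ is an arbitrary variety and $G$ is a closed connected subgroup of $\Aut(X)$.

\begin{noname}\label{torsor}
Let $\nu:X^\nu\to X$ be the normalization and $X'$ the smooth locus of $X^\nu$. Families with smooth base lift to $X^\nu$ and preserve $X'$. Cover $X^\nu$ by nonempty affine open sets $X_1,\dots,X_n$. The complement of $X_i$ is empty or of pure codimension one; let $D_i$ be the corresponding reduced divisor. Define
$$
\tilde X=\Spec_{X'}\bigoplus_{a\in\mathbb Z^n}\Ocal_{X'}(a_1D_1+\dots+a_nD_n),
$$
a torsor over $X'$ under $Q=\Gm^n$. The $Q$-weight spaces of $\Ocal(\tilde X)$ are the spaces $H^0(\sum a_iD_i)$ of sections over $X'$, or equivalently over $X^\nu$. Let $\sigma_i\in H^0(D_i)$ be the canonical section. The open sets $\{\sigma_i\ne0\}\subseteq\tilde X$ are affine over the quasi-affine varieties $X_i\cap X'$, and they cover $\tilde X$. So $\tilde X$ is quasi-affine.

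Let $\tilde G$ be the group of $Q$-equivariant automorphisms of $\tilde X$ that act on $X'$ as an element of $G$, and let $\pi:\tilde G\to G$ be the natural homomorphism. Its kernel, the group of morphisms $X'\to Q$, is commutative. In general $\pi$ is not surjective.
\end{noname}

\begin{lemma}\label{lem:tildeG}
The group $\tilde G$ is closed in $\Aut(\tilde X)$, and $\pi$ takes families to families.
\end{lemma}

\begin{proof}
Let $f:S\to\Aut(\tilde X)$ be a family, with $S$ affine, such that $S_0=f^{-1}(\tilde G)$ is dense. All its members commute with $Q$, so $f$ gives a family of automorphisms of $X'$. It suffices to show that this family comes from a family $S\to\Aut(X)$, for the latter then takes its values in the closed group $G$. The arguments below apply equally to the inverse family, so we only need to construct the morphism $S\times X\to X$.

We first extend to $X^\nu$. Let $E_i\subseteq H^0(D_i)$ be the span of the $\tilde G$-translates of $\sigma_i$. By density, $f(x)^*E_i=E_i$ for every $x\in S$. Let $(x,z)\in S\times X_i$. Since $\sigma_i\in f(x)^*E_i$, there is a translate $\sigma=\tilde g^*\sigma_i$ such that the regular function $w=f^*\sigma/\sigma_i$ on $S\times X_i$ does not vanish at $(x,z)$. Every regular function on the affine open set $\pi(\tilde g)^{-1}X_i$ has the form $\tau/\sigma^m$ with $\tau\in H^0(mD_i)$. Its pullback $w^{-m}f^*\tau/\sigma_i^m$ is regular where $w\ne0$. So the rational map $S\times X^\nu\dashrightarrow X^\nu$ is regular at $(x,z)$.

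We now descend to $X$. Let $F:S\times X^\nu\to X$ be the composite with $\nu$. If $\nu(z)=\nu(z')$, then $F(x,z)=F(x,z')$ for $x\in S_0$, hence for all $x$. As $\nu$ is finite and surjective, $F$ factors through a continuous map $S\times X\to X$. Let $\mathscr F=\nu_*\Ocal_{X^\nu}/\Ocal_X$. The pullback under $F$ of a local regular function on $X$ defines a local section of $\Ocal_S\boxtimes\mathscr F$, which vanishes on $\{x\}\times X$ for $x\in S_0$. For $z\in X$ and $j\geq1$, its image in $\Ocal_S\otimes(\mathscr F/\mathfrak m_z^j\mathscr F)$ is a local section of a vector bundle on $S$ that vanishes on a dense set, so this image is zero. By Krull's intersection theorem the section is zero. Thus $S\times X\to X$ is a morphism.
\end{proof}

It follows that $\pi$ takes connected, algebraic and connected unipotent subgroups to subgroups of the same kind.

\begin{noname}\label{delta}
Let $\Omega\supseteq\bk$ be algebraically closed. For an automorphism $g$ of $X'_\Omega$ put $\delta(g)=(g^*D_i-D_i)_i\in\Pic(X'_\Omega)^n$. Then $g$ lifts $Q$-equivariantly to $\tilde X_\Omega$ if and only if $\delta(g)=0$. Call a family $S\to G$ {\it liftable\/} if $\delta$ vanishes on its geometric generic member. By spreading out, such a family lifts to a family in $\tilde G$ after a dominant base change $S'\to S$.
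\end{noname}

\begin{lemma}\label{lem:jacobian}
The map $\delta$ is a homomorphism on the group generated by the $\Omega$-points of all curves in $G$. If $f:S\to G$ is such a curve and $J$ is the Jacobian of its smooth completion $\bar S$, then there is a homomorphism $J(\Omega)\to\Pic(X'_\Omega)^n$ that sends $[x-x_0]$ to $\delta(f(x))$ for all $x\in S(\Omega)$.
\end{lemma}

\begin{proof}
Fix $i$. The pullback of $\Ocal(D_i)$ under $S\times X'\to X'$ extends to a line bundle $\mathscr L$ on the smooth variety $\bar S\times X'$. The $i$-th component of $\delta(f(x))$ is $\mathscr L_x\otimes\mathscr L_{x_0}^{-1}$, where $\mathscr L_x$ is the restriction to $\{x\}\times X'$. A divisorial correspondence respects linear equivalence on $\bar S$, which gives the second assertion.

The bundle $\mathscr L$ also defines a morphism $\beta:X'\to\Pic_{\bar S}$. Let $f':S'\to G$ be a curve in $G$ with $f'(y_0)=1$, and consider the morphism
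$$
S'\times X'\to J,\qquad (y,z)\mapsto\beta(f'(y)z)-\beta(z).
$$
It vanishes on $\{y_0\}\times X'$. A morphism from a product of smooth varieties to an abelian variety is a sum of morphisms from the two factors \cite[Chapter II, \S1]{Lang}. So this one depends only on $y$. Therefore, for $y\in S'(\Omega)$, the bundle $(1\times f'(y))^*\mathscr L\otimes\mathscr L^{-1}$ is an external tensor product, and $f'(y)$ fixes the class of $\mathscr L_x\otimes\mathscr L_{x_0}^{-1}$. The first assertion now follows from the identity $\delta(gh)=h^*\delta(g)+\delta(h)$.
\end{proof}

For a connected subgroup $H\subseteq G$, put $\tilde H=\pi^{-1}(H)^\circ$. If $H$ is solvable, so is $\tilde H$.

\begin{proposition}\label{prop:transfer}
Let $H$ be a connected subgroup of $G$ such that $\tilde H$ is solvable.
\begin{enumerate}[\rm(a)]
\item We have $[H,H]\subseteq\pi(\tilde H)$. In particular, $H$ is solvable.
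\item We have $H\subseteq\pi(\tilde H)\,Z(G)$, where $Z(G)$ is the centre of $G$.
\item If $H$ is unipotent, then $H=\pi(\urad{\tilde H})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:ckrs}(b), $H_1=\pi(\tilde H)$ is the directed union of the images $M$ of the connected algebraic subgroups of $\tilde H$. We first note:
\begin{equation}\label{eq:coset}
\text{the values of a liftable family in $H$ lie in a single left coset of some such $M$.}
\end{equation}
Indeed, let $\tilde f:S'\to\pi^{-1}(H)$ lift the family after a dominant base change, and let $y\in S'$. Then $\tilde f(y)^{-1}\tilde f$ generates a connected algebraic subgroup of $\tilde H$. Its image $M$ is closed by Lemma \ref{lem:closed}, and \eqref{eq:coset} follows by density.

(a) If $f$ and $f'$ are curves in $H$, the family of commutators $[f(x),f'(y)]$ is liftable by Lemma \ref{lem:jacobian}, and it passes through the identity. So it lies in $H_1$.

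(b) Let $f:S\to H$ be a curve in $H$, with Jacobian $J$. We show that it generates an algebraic group. For a tuple $w=(w_1,\dots,w_j)\in S^j$ put
$$
f(w)=f(w_1)\cdots f(w_j),\qquad \alpha(w)=\textstyle\sum_i[w_i-x_0]\in J.
$$
Choose $m\ge1$ such that $\alpha:S^m\to J$ is surjective, and let
$$
Y=\{(w,w')\in S^{m+1}\times S^{m+1}:\alpha(w)=\alpha(w')\},\qquad \varphi(w,w')=f(w)^{-1}f(w').
$$
By Lemma \ref{lem:jacobian}, $\varphi$ is liftable on each irreducible component of $Y$. By \eqref{eq:coset}, the resulting map $Y\to H/H_1$ is locally constant. Since $H/H_1$ is commutative, this map is invariant under permutations of the entries of $w'$. For fixed $w$, the possible $w'$ modulo permutations form an open subset of a complete linear system on $\bar S$, which is connected. As $\varphi(w,w)=1$, we conclude that $\varphi(Y)\subseteq H_1$. By \eqref{eq:coset} again, $\varphi(Y)$ lies in a single connected algebraic subgroup $M$.

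Let $W=f(S^m)$, and let $x\in S$ and $w\in S^m$. Choose $w',w''\in S^m$ with $\alpha(w')=\alpha(x,w)$ and $\alpha(x,w'')=\alpha(w)$. Then $f(x)f(w)\in f(w')M$ and $f(x)^{-1}f(w)\in f(w'')M$. So the set $WM$, which contains the identity, is stable under left multiplication by $f(S)^{\pm1}$. The connected group $R$ generated by $f(S)$ thus lies in the image $WM$ of one family, and is algebraic by \ref{ram}.

By Rosenlicht's decomposition \cite[Section 5.1]{Bri}, $R=R_{\mathrm{aff}}R_{\mathrm{ant}}$ for connected subgroups such that $R_{\mathrm{aff}}$ is affine and $\Ocal(R_{\mathrm{ant}})=\bk$. The solvable group $R_{\mathrm{aff}}$ is an open subset of an affine space, so each of its points lies on a rational curve through the identity. Such curves are liftable by Lemma \ref{lem:jacobian}. Hence $R_{\mathrm{aff}}\subseteq H_1$.

Next let $f':S'\to G$ be a curve with $f'(y_0)=1$, and let $z\in X$. The morphism $R_{\mathrm{ant}}\times S'\to X$, $(a,y)\mapsto af'(y)a^{-1}z$, is constant on $R_{\mathrm{ant}}\times\{y_0\}$. It maps each infinitesimal neighbourhood of this fibre into an affine open set. Since $\Ocal(R_{\mathrm{ant}})=\bk$, it is independent of $a$ on all these neighbourhoods, and hence everywhere. So $R_{\mathrm{ant}}\subseteq Z(G)$. This proves (b), because $H$ is covered by curves.

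(c) If $H$ is unipotent, each group $R$ above is unipotent by \ref{conv}, so $R=R_{\mathrm{aff}}$ and $H=H_1$. Write $\tilde H=T\ltimes\urad{\tilde H}$. The torus $\pi(T)\subseteq H$ has no element of order $\ell$, so it is trivial.
\end{proof}

\section{Borel subgroups of closed subgroups of $\Aut(X)$}\label{sec:borel}

Here $X$ is an arbitrary variety and $G$ is a closed subgroup of $\Aut(X)$. We apply Section \ref{sec:torsor} to the closed connected group $G^\circ$, and keep the notation $\pi$, $\tilde G$ and $\tilde H$.

\begin{noname}\label{proofB}
{\bf Proof of Proposition B.}
Let $U\subseteq G$ be connected and unipotent; one may take $G=\Aut(X)$. It is solvable by Proposition \ref{prop:solvable}, so $U=\pi(\urad{\tilde U})$ by Proposition \ref{prop:transfer}(c). By Theorem \ref{thm:ckrs}(b), $\urad{\tilde U}$ is the union of an increasing sequence of connected unipotent algebraic subgroups. Hence so is $U$.\qed

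\smallskip

If $H\subseteq G$ is connected and solvable and contains $U$, then $\urad{\tilde U}\subseteq\urad{\tilde H}$. Therefore $\urad H:=\pi(\urad{\tilde H})$ is the largest connected unipotent subgroup of $H$. In particular it is normal in $H$, and it does not depend on $G$ or on the choices in \ref{torsor}.
\end{noname}

\begin{noname}
{\bf Proof of Theorem A.}
We may assume that $G$ is connected. By Lemma \ref{lem:tildeG} and Theorem \ref{thm:qa}, assertions (I) and (II) hold for $\tilde G$. We transfer them to $G$.

(I) Let $H\subseteq G$ be connected and solvable. Then $\tilde H$ normalizes a maximal connected unipotent subgroup $V$ of $\tilde G$. By Proposition \ref{prop:transfer}(b), $H$ normalizes $\pi(V)$. If $U$ is a connected unipotent subgroup of $G$ containing $\pi(V)$, then $V\subseteq\urad{\tilde U}$. So $V=\urad{\tilde U}$ and $\pi(V)=U$. Thus $\pi(V)$ is maximal.

(II) Let $U$ be a maximal connected unipotent subgroup of $G$. If $V\subseteq\tilde G$ is connected and unipotent and contains $\urad{\tilde U}$, then $\pi(V)\supseteq U$. So $\pi(V)=U$ and $V\subseteq\urad{\tilde U}$. Hence $\urad{\tilde U}$ is maximal in $\tilde G$. For $H=\Norm_G(U)^\circ$, the connected group $\tilde H$ normalizes $\urad{\tilde U}$ and is therefore solvable. By Proposition \ref{prop:transfer}(a), $H$ is solvable.

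Now let $U$ be a maximal connected unipotent subgroup of $G$. Every connected solvable subgroup $H$ of $G$ containing $U$ has $\urad H=U$, so $H\subseteq\Norm_G(U)^\circ$. Together with (II), this shows that $\Norm_G(U)^\circ$ is a Borel subgroup with unipotent radical $U$, and that it is the only Borel subgroup containing $U$. Conversely, let $\Bcal$ be a Borel subgroup of $G$. By (I), $\Bcal\subseteq\Norm_G(U)^\circ$ for some maximal connected unipotent subgroup $U$. By (II), equality holds, and then $\urad\Bcal=U$.\qed
\end{noname}

\begin{noname}
{\bf Proof of Corollary C.}
Both bijections commute with conjugation, which gives (a). An element that normalizes $\Bcal$ normalizes $\urad\Bcal$, which gives (b). For (c), suppose that the connected unipotent subgroups of $G$ generate a solvable group $H$. Then $H$ is connected, and $U=\urad H$ is the largest connected unipotent subgroup of $G$. It is normal, so $G^\circ=\Norm_G(U)^\circ$ is solvable. The converse is clear.\qed
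\end{noname}

We end with three examples that mark the limits of Theorem A.

\begin{example}\label{ex:closed}
{\it The group $G$ must be closed.} In $\Aut(\Aff^2)$, let $V$ be the group of maps $(x,y)\mapsto(x+ty^2,y)$. Let $T$ be a conjugate in $\mathrm{GL}_2$ of the torus $\{\operatorname{diag}(t,1)\}$ such that the $x$-axis is not one of its two eigenlines. Both $T$ and $V$ meet the group of affine triangular maps trivially. By the Jung--van der Kulk theorem, the connected group $G$ that they generate is the free product $T*V$. A subgroup strictly containing $T$ contains a second conjugate of $T$, hence a copy of $T*T$, and is not solvable. So $T$ is a Borel subgroup of $G$, while $\urad T=1$ is not maximal.
\end{example}

\begin{example}\label{ex:connected}
{\it For $p>0$, the unipotent subgroups must be connected.} Let $X=\mathbb P^1\setminus\mathbb P^1(\mathbb F_p)$. Then $\Aut(X)=\mathrm{PGL}_2(\mathbb F_p)$ has one Borel subgroup, the trivial group. It has $p+1$ maximal unipotent subgroups, namely its Sylow $p$-subgroups, and these are nested.
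\end{example}

\begin{example}\label{ex:bir}
{\it There is no birational version.} Furter and Hed\'en \cite{FH} show that the complex plane Cremona group has Borel subgroups of rank zero, formed by the rational points of non-split tori of $\mathrm{PGL}_2$ over $\mathbb C(y)$. They contain no additive subgroup, whereas the Cremona group does.
\end{example}

\end{document}
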